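\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\title[Quantization at singular Gelfand-Zeitlin fibers]{Convergence of K\"ahler quantization at singular Gelfand-Zeitlin fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{geometric quantization, Bohr-Sommerfeld fibers, symplectic contraction, Gelfand-Zeitlin}

\begin{document}

\begin{abstract}
We construct an explicit family of K\"ahler structures on a flag manifold along which every vector of the Gelfand-Zeitlin basis converges to a parallel delta section on its Bohr-Sommerfeld fiber. This includes the fibers over the boundary of the polytope, which need not be tori and which were left open by Hamilton and Konno. The result holds for all prequantized compact K\"ahler multiplicity free $U(n)$ and $SO(n)$ manifolds. The proof uses the stratified null foliation that underlies symplectic contraction. We also show that a path in the same family collapses the flag manifold onto its Gelfand-Zeitlin polytope.
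\end{abstract}

\maketitle

\section{Introduction}

Geometric quantization is expected not to depend on the choice of polarization, and flag manifolds are a standard test of this expectation. In its K\"ahler polarization, an integral coadjoint orbit of $U(n)$ quantizes to an irreducible representation. Guillemin and Sternberg \cite{gs83} observed that the Gelfand-Zeitlin system is a singular real polarization of the same orbit, and that the lattice points of its image polytope index a basis of that representation. The count is only correct if it includes the lattice points on the boundary, over which the system may fail to be smooth and the fibers may fail to be tori.

A direct explanation of this count would be a deformation of the complex structure along which each basis vector converges to a delta section on the corresponding fiber. For toric manifolds, such deformations were constructed by Baier, Florentino, Mour\~ao and Nunes \cite{bfmn}. Hamilton and Konno \cite{hk} combined them with the toric degeneration of \cite{nnu} to treat flag manifolds, and Hamilton, Harada and Kaveh \cite{hhk} extended the method to other toric degenerations.

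Both \cite{hk} and \cite{hhk} prove convergence to a delta section only for lattice points in the \emph{interior} of the polytope. At boundary points Hamilton and Konno could only locate the support, and they left convergence open. To our knowledge it has remained open. The restriction is a serious one. For the adjoint representation of $U(3)$, for instance, none of the eight lattice points is interior, and the fiber over one of them is a Lagrangian $3$-sphere.

In this note we settle the boundary case. Our starting point is Lane's observation \cite{lane} that the symplectic contraction of Hilgert, Manon and Martens \cite{hmm} is the quotient by a \emph{stratified null foliation}. The leaf through a point $m$ is the orbit of the commutator subgroup of the stabilizer of $\mu(m)$, and singular Gelfand-Zeitlin fibers are built from these leaves and from tori. For any prequantized compact K\"ahler multiplicity free $U(n)$ or $SO(n)$ manifold, we define a family of compatible complex structures $J_s$, $s\in[0,\infty)^n$, starting at the given one, and we show that:
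\begin{enumerate}[i)]
\item at every point, every limit of the complex polarizations contains the tangent space of the Gelfand-Zeitlin fiber (Theorem \ref{th:polarization}),
\item the Bohr-Sommerfeld fibers, singular ones included, are in bijection with the Gelfand-Zeitlin basis (Proposition \ref{prop:bs}), and
\item along the path $s=(t,t^2,\dots,t^n)$, \emph{every} basis vector converges, after normalization, to a parallel section on its fiber times a canonical smooth measure (Theorem \ref{th:main}).
\end{enumerate}

The null foliation enters as follows. The holomorphic sections turn out to be Gaussians around the fibers. These Gaussians are degenerate, so the usual Laplace method does not apply. However, motion along the null leaves extends to volume preserving flows near the fiber that almost preserve the Gaussian, and this forces the limit. We use no toric degeneration. In particular our family is not the one in \cite{hk}, about which we make no claim.

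Section \ref{s:leaves} describes the fibers and the flows near them. Section \ref{s:kahler} constructs the complex structures, and shows that along the diagonal path $s=(t,\dots,t)$ a coadjoint orbit collapses onto its polytope (Theorem \ref{th:collapse}). Section \ref{s:sections} treats the holomorphic sections.

\section{Null leaves and the fibers of Gelfand-Zeitlin systems}\label{s:leaves}

Let $K$ be a compact connected Lie group, and let
$$K_1\leq K_2\leq\dots\leq K_n=K$$
be closed connected subgroups, with $K_1$ a torus. Fix an invariant inner product $\langle\cdot,\cdot\rangle$ on $\fk$ and use it to identify each $\fk_k$ with its dual. Fix closed positive Weyl chambers $\Delta_k\subseteq\fk_k$. The stabilizer of $\xi\in\fk_k$ in $K_k$ is a connected group $K_{k,\xi}$ with Lie algebra $\fk_{k,\xi}$.

Let $(M,\omega,\mu)$ be a compact connected Hamiltonian $K$-manifold with Liouville measure $\vol$. Our conventions are
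$$\omega(X_M,\cdot)=\langle d\mu,X\rangle,\qquad d\mu(X_M)=[X,\mu].$$
Let $\mu_k$ be the orthogonal projection of $\mu$ to $\fk_k$, and let $F_k(m)$ be the point of $\Delta_k$ that is conjugate to $\mu_k(m)$. The \emph{Gelfand-Zeitlin system} is the continuous map $F=(F_1,\dots,F_n)$.

We call a Hamiltonian manifold \emph{multiplicity free} if the preimage of each coadjoint orbit under its moment map is empty or a single orbit (cf.\ \cite[Appendix A]{woodward}). We assume throughout that
\begin{equation}\label{mf}
\parbox{0.8\textwidth}{$M$ is multiplicity free for $K$, and for $k<n$ every coadjoint orbit of $K_{k+1}$ is multiplicity free for $K_k$.}
\end{equation}
The second condition holds for the chains $U(1)\leq\dots\leq U(n)$ and $SO(2)\leq\dots\leq SO(n+1)$ \cite{gs83,gs83b}, and hence for the corresponding chain of spin groups. The first holds when $M$ is a coadjoint orbit of $K$. Other examples are toric manifolds, with $n=1$, and the bending system on a product of $2$-spheres, which comes from a chain of diagonal embeddings $U(1)\leq SU(2)\leq SU(2)^2\leq\cdots$.

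Fix $\nu=(\nu_1,\dots,\nu_n)\in F(M)$ and put $N=F^{-1}(\nu)$. Write $\cO_k=K_k\cdot\nu_k$ for $k\leq n$, and $\cO_{n+1}=M$. Let $\pi_k\colon\cO_{k+1}\to\fk_k$ be the moment map of $K_k$. By \eqref{mf}, $\pi_k^{-1}(\cO_k)$ is one $K_k$-orbit. It is therefore a bundle over $\cO_k$ whose fiber over $\xi$ is one $K_{k,\xi}$-orbit. Setting $N_1=\cO_1=\{\nu_1\}$ and $N_{k+1}=\pi_k^{-1}(N_k)$, we obtain a tower of fiber bundles
\begin{equation}\label{tower}
N=N_{n+1}\to N_n\to\dots\to N_1
\end{equation}
with compact connected homogeneous fibers. The group $K_{k,\xi}$ is generated by its commutator subgroup, whose orbits are the null leaves of \cite[\S2]{lane}, and its center, which gives Thimm's torus action. So \eqref{tower} is a rearrangement of the description of the fibers in \cite[\S4]{lane}. For coadjoint orbits, finer information is available in \cite{cko,bmz,cl,ck}.

\begin{Proposition}\label{prop:fiber}
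$N$ is a compact connected isotropic submanifold of $M$, and for $m\in N$,
$$T_mN=\sum_{k=1}^n\fk_{k,\mu_k(m)}\cdot m.$$
\end{Proposition}

\begin{proof}
By \eqref{tower}, $N$ is a compact connected submanifold. Put $\xi_k=\mu_k(m)$. Moving $m$ by $K_{k,\xi_k}$ does not change $F_j$ for $j\geq k$, nor $\mu_j$ for $j\leq k$, so it keeps $m$ in $N$. It fixes the image of $m$ in $N_k$ and moves its image in $N_{k+1}$ through a whole fiber of $N_{k+1}\to N_k$. This gives the tangent space. If $X\in\fk_{k,\xi_k}$ and $X'\in\fk_k$, then $\omega_m(X_M,X'_M)=\langle[X',\xi_k],X\rangle=0$. Since $\fk_j\subseteq\fk_k$ for $j\leq k$, it follows that $N$ is isotropic.
\end{proof}

Give each fiber of $N_{k+1}\to N_k$ its $K_{k,\xi}$-invariant probability measure. Composing these measures gives a smooth positive probability measure $\vartheta_\nu$ on $N$. Over the interior of the Gelfand-Zeitlin polytope it is the Haar measure of a torus.

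We now extend the motion along the leaves to a neighborhood of $N$. Define
$$\Psi_k=\tfrac12\dist(\mu_k,\cO_k)^2.$$
This is a continuous $K_k$-invariant function on $M$, and $N$ is the common zero set of $\Psi_1,\dots,\Psi_n$. For small $\varepsilon>0$ and $m$ in $U_k=\{\Psi_k<\varepsilon\}$, there is a unique point $q_k(m)\in\cO_k$ nearest to $\mu_k(m)$. The map $q_k$ is smooth and $K_k$-equivariant, and $\mu_k-q_k$ lies in the normal space $\fk_{k,q_k}$. Put $U=\bigcap U_k$. For a smooth map $Y\colon\cO_k\to\fk_k$ with $Y(\xi)\in\fk_{k,\xi}$ for all $\xi$, define a vector field on $U_k$ by
$$v_Y(m)=\big(Y(q_k(m))\big)_M(m).$$

\begin{Lemma}\label{lem:flows}
The vector fields $v_Y$ have the following properties.
\begin{enumerate}[a)]
\item They preserve $\vol$.
\item $v_Y\Psi_j=0$ for $j\geq k$, and $|v_Y\Psi_j|\leq C\sqrt{\Psi_j\Psi_k}$ on $U$ for $j<k$.
\item They are tangent to $N$ and preserve $\vartheta_\nu$. As $k$ and $Y$ vary, they span $TN$.
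\end{enumerate}
\end{Lemma}

\begin{proof}
The map $q_k$ is an equivariant fibration, so $\vol$ disintegrates into $K_{k,\xi}$-invariant measures on the fibers $q_k^{-1}(\xi)$. On each of these fibers the flow of $v_Y$ is the action of $\exp(rY(\xi))\in K_{k,\xi}$. This proves a).

For $j\geq k$ the function $\Psi_j$ is $K_k$-invariant. For $j<k$ we have $d\Psi_j=\langle\mu_j-q_j,d\mu_j\rangle$, and $d\mu_j(v_Y)$ is the projection to $\fk_j$ of
\begin{equation}\label{commutator}
[Y(q_k),\mu_k]=[Y(q_k),\mu_k-q_k].
\end{equation}
This has norm at most $C\sqrt{\Psi_k}$, which proves b).

Tangency and spanning follow from Proposition \ref{prop:fiber}. The flow induced on $N_k$ is trivial. For $j\geq k$, the flow carries each fiber of $N_{j+1}\to N_j$ to a fiber by means of a single element of $K_k$, so it preserves the invariant measures on these fibers. Hence it preserves $\vartheta_\nu$.
\end{proof}

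For $s=(s_1,\dots,s_n)$ put $\Psi_s=\sum s_k\Psi_k$. Since $\Psi_k\leq C\dist(\cdot,N)^2$, integration over a ball of radius $(\max s_k)^{-1/2}$ centered on $N$ gives
\begin{equation}\label{lower}
\int_Me^{-\Psi_s}\,\vol\geq c\,(\max s_k)^{-\dim M/2}\qquad\text{for }\max s_k\geq1.
\end{equation}

\begin{Proposition}\label{prop:gibbs}
Let $s=(t,t^2,\dots,t^n)$, and let $\gamma_t$ be the probability measure proportional to $e^{-\Psi_s}\vol$. Then $\gamma_t\to\vartheta_\nu$ weakly as $t\to\infty$.
\end{Proposition}

\begin{proof}
Put $D=n\dim M/2$. By \eqref{lower}, the set where $\Psi_s>(D+n)\log t$ has $\gamma_t$-measure $O(t^{-n})$. As $\Psi_s=O(t^n)$ everywhere, we get
$$\int\Psi_s\,d\gamma_t=O(\log t).$$
Since $\Psi_s\geq t\sum\Psi_k$, every weak limit point $\gamma$ of $\gamma_t$ is a probability measure supported on $N$. By Lemma \ref{lem:flows} b),
$$|v_Y\Psi_s|\leq C\sum_{j<k}\sqrt{s_j/s_k}\,\sqrt{s_j\Psi_j\cdot s_k\Psi_k}\leq C't^{-1/2}\Psi_s$$
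on $U$. For $\varphi\in C_c^\infty(U)$, Lemma \ref{lem:flows} a) lets us integrate by parts:
$$\int v_Y\varphi\,d\gamma_t=\int\varphi\,v_Y\Psi_s\,d\gamma_t=O(t^{-1/2}\log t).$$
Thus $\int v_Y\varphi\,d\gamma=0$. Write $\gamma=\rho\,\vartheta_\nu$ with $\rho$ a distribution on $N$. By Lemma \ref{lem:flows} c), $v_Y\rho=0$ for a family of vector fields spanning $TN$. So $d\rho=0$, and $\rho=1$ because $N$ is connected.
\end{proof}

\section{Deforming the complex structure}\label{s:kahler}

Suppose from now on that $M$ has a $K$-invariant complex structure $J$ for which $g_0=\omega(\cdot,J\cdot)$ is a K\"ahler metric. Suppose also that $L\to M$ is a $K$-equivariant Hermitian line bundle with a unitary connection $\nabla$ of curvature $-i\omega$, and that $X\in\fk$ acts on sections as $i\hat X$, where
\begin{equation}\label{kostant}
\hat X=i\nabla_{X_M}+\langle\mu,X\rangle
\end{equation}
is Kostant's self-adjoint operator. Write $H^0(J)$ for the space of $J$-holomorphic sections. We extend $\omega$, $\langle\cdot,\cdot\rangle$, $d\mu$, $X\mapsto X_M$ and $X\mapsto\hat X$ complex linearly, and we write $(z,w)=\langle z,\bar w\rangle$. The Hermitian form $h(Z)=i\omega(Z,\bar Z)$ is positive on $T^{0,1}_J$, since $h(W+iJW)=2g_0(W,W)$ for real $W$.

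We first deform $J$ using the single group $K$. The deformation is the Hamiltonian flow of $\frac12|\mu|^2$ in imaginary time. Such flows are well known; see \cite{bg} for tori and \cite{hallkirwin,kmn,bfhmn} for cotangent bundles. We give a direct proof because we need the formulas.

Fix $s>0$ and $m\in M$. Put $\xi=\mu(m)$ and $\theta=-i\ad\xi$. The operator $\theta$ on $\fk\otimes\CC$ is self-adjoint for $(\cdot,\cdot)$ and skew for $\langle\cdot,\cdot\rangle$. Let $f(\theta)=\int_0^se^{-r\theta}dr$, and define an endomorphism $C$ of $T_mM\otimes\CC$ by
$$CZ=Z-i\zeta_M,\qquad\text{where }\zeta=f(\theta)\,d\mu(Z).$$

\begin{Lemma}\label{lem:linear}
$C$ preserves $\omega$, and $h(CZ)=h(Z)+\big(\theta\coth(s\theta/2)\zeta,\zeta\big)$.
\end{Lemma}

Here $\theta\coth(s\theta/2)$ is a positive operator, equal to $2/s$ on $\ker\theta$.

\begin{proof}
Put $z=d\mu(Z)$, and note that $d\mu(\zeta_M)=-i\theta\zeta$. For a second vector $Z'$,
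\begin{align*}
\omega(CZ,CZ')-\omega(Z,Z')&=-i\langle\zeta,z'\rangle+i\langle z,\zeta'\rangle+i\langle\zeta,\theta\zeta'\rangle\\
&=i\big\langle z,\big(-f(-\theta)+f(\theta)+f(-\theta)\theta f(\theta)\big)z'\big\rangle.
\end{align*}
This vanishes because $f(-\theta)=e^{s\theta}f(\theta)$ and $\theta f(\theta)=1-e^{-s\theta}$. In the same way,
$$h(CZ)-h(Z)=2\,\mathrm{Re}(\zeta,z)-(\theta\zeta,\zeta)=\big((2f(\theta)^{-1}-\theta)\zeta,\zeta\big),$$
and $2f(\theta)^{-1}-\theta=\theta\coth(s\theta/2)$.
\end{proof}

\begin{Proposition}\label{prop:onestep}
$C(T_J^{0,1})$ is the $(0,1)$-bundle of a $K$-invariant complex structure $J'$ compatible with $\omega$. With
$$E(m)=\exp\big(s\,\widehat{\mu(m)}-\tfrac s2|\mu(m)|^2\big)\in GL(H^0(J)),$$
the formula $(R\sigma)(m)=(E(m)\sigma)(m)$ defines a $K$-equivariant isomorphism $R\colon H^0(J)\to H^0(J')$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:linear}, $C(T^{0,1}_J)$ is a positive Lagrangian subbundle, so it defines a compatible almost complex structure $J'$. Both $C$ and $R$ are equivariant by construction.

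Let $\tau=E(m)\sigma$, with $m$ fixed. Let $A\in T_mM\otimes\CC$ and $\eta=d\mu(A)$. Since $[\hat\xi,\hat\eta]=\widehat{\theta\eta}$, Duhamel's formula gives
$$dE(A)=\big(\hat\beta-s\langle\xi,\eta\rangle\big)E(m),\qquad\beta=f(-\theta)\eta.$$
Now $\langle\xi,\beta\rangle=s\langle\xi,\eta\rangle$, because $\theta\xi=0$. So \eqref{kostant} gives $\nabla_A(R\sigma)=\nabla_{A+i\beta_M}\tau$. If $A=CZ$, then $\eta=z-\theta\zeta=e^{-s\theta}z$, and hence $\beta=\zeta$. Therefore
\begin{equation}\label{intertwine}
\nabla_{CZ}(R\sigma)=\nabla_Z\tau.
\end{equation}
In particular $R\sigma$ is annihilated by the $(0,1)$-vectors of $J'$.

As $M$ is compact, the action of $K$ on $M$ and $L$ extends to a holomorphic action of $K^\CC$. Put $g(m)=\exp(is\mu(m))$ and $\phi(m)=g(m)\cdot m$. Then
$$(R\sigma)(m)=e^{-s|\mu(m)|^2/2}\,g(m)^{-1}\cdot\sigma(\phi(m)),$$
so $R$ is pullback by a bundle isomorphism $\phi^*L\cong L$. The calculation above only differentiates the map $g\colon M\to K^\CC$, so it applies to local holomorphic sections too. Without the zeroth order terms, it also applies to a local holomorphic function $w$, and gives
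$$d(w\circ\phi)\circ C=d(w\circ g(m))\quad\text{at }m.$$
Thus holomorphic coordinates pull back under $\phi$ to functions whose differentials are independent and of type $(1,0)$ for $J'$. So $\phi$ is a local diffeomorphism and $J'=\phi^*J$ is integrable. Since $\phi$ is homotopic to the identity, it is a covering of degree one, that is, a diffeomorphism. Finally, by \eqref{intertwine} the isomorphism $\phi^*L\cong L$ is holomorphic, so $R$ is bijective.
\end{proof}

Now let $s\in[0,\infty)^n$. Apply Proposition \ref{prop:onestep} to $K_n$ with parameter $s_n$, then to $K_{n-1}$ with parameter $s_{n-1}$, and so on down to $K_1$. A step with parameter $0$ does nothing. Each step is allowed, because the structure produced by $K_{k+1}$ is invariant under $K_k$. We obtain a smooth family of compatible complex structures $J_s$ with $J_0=J$, and isomorphisms $H^0(J)\to H^0(J_s)$, which we write $\sigma\mapsto\sigma_s$. By the equivariance of each step,
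\begin{equation}\label{formula}
\sigma_s(m)=\big(E_n(m)\cdots E_1(m)\,\sigma\big)(m),\qquad E_k(m)=e^{s_k\widehat{\mu_k(m)}-s_k|\mu_k(m)|^2/2},
\end{equation}
where all the $E_k(m)$ act on the fixed space $H^0(J)$.

Assume that all $s_k>0$. Every $A\in T^{0,1}_{J_s}$ has the form $A=Z-i\sum(\zeta_k)_M$, with $Z\in T_J^{0,1}$ and with $\zeta_k$ the element added at the step for $K_k$. By Lemma \ref{lem:linear},
\begin{equation}\label{norm}
h(A)=h(Z)+\sum_k\big(\theta_k\coth(s_k\theta_k/2)\zeta_k,\zeta_k\big),\qquad\theta_k=-i\ad\mu_k(m).
\end{equation}
Let $D_k$ be $d\mu_k$ followed by the orthogonal projection to $\fk_{k,\mu_k(m)}$. It vanishes on $\fk_k\cdot m$, so its value is not changed by the steps for $K_k,\dots,K_1$. The component of $\zeta_k$ in $\ker\theta_k$ is therefore $s_kD_kA$, and \eqref{norm} gives
\begin{equation}\label{key}
h(A)\geq2\sum_ks_k|D_kA|^2.
\end{equation}

\begin{Theorem}\label{th:polarization}
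Let $m\in M$, and let $N$ be the fiber of $F$ through $m$. Every limit point of $T^{0,1}_{J_s}|_m$, as $\min s_k\to\infty$, contains $T_mN\otimes\CC$. If $N$ is Lagrangian, whether or not it is a torus, then $T^{0,1}_{J_s}|_m$ converges to $T_mN\otimes\CC$.
\end{Theorem}

\begin{proof}
The form $h$ does not depend on $s$, so by \eqref{key} every $D_k$ vanishes on a limit subspace. For $X\in\fk_{k,\mu_k(m)}$ we have $\omega(X_M,A)=\langle D_kA,X\rangle$. By Proposition \ref{prop:fiber}, the limit is therefore $\omega$-orthogonal to $T_mN$. Being Lagrangian, it contains $T_mN\otimes\CC$.
\end{proof}

The same identities control the metrics $g_s=\omega(\cdot,J_s\cdot)$. Let $M$ be a coadjoint orbit of a unitary or special orthogonal group, with the standard chain. Then $F(M)$ is a convex polytope, the preimage of its relative interior is dense, and over the relative interior $F$ is a smooth torus bundle \cite{gs83,nnu,pabiniak}. The following is the analogue of the toric collapse in \cite{bfmn}.

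\begin{Theorem}\label{th:collapse}
Let $M$ be such an orbit, and let $d_t$ be the distance function of $t^{-1}g_{(t,\dots,t)}$. Then $d_t(m,m')\to|F(m)-F(m')|$ uniformly as $t\to\infty$. In particular $(M,d_t)$ converges in the Gromov-Hausdorff sense to the Gelfand-Zeitlin polytope with its Euclidean metric.
\end{Theorem}

\begin{proof}
Let $W$ be a real tangent vector and $A=W+iJ_sW$. Then $h(A)=2g_s(W,W)$, and
$$ig_s(W,W)=\omega(W,A)=\omega(W,Z)+i\sum_k\langle d\mu_kW,\zeta_k\rangle.$$
We have $|\omega(W,Z)|^2\leq\frac12g_0(W,W)h(Z)$. Applying \eqref{key} for the lower bound, and Cauchy-Schwarz with \eqref{norm} for the upper bound, we obtain for $s=(t,\dots,t)$
$$\sum_k|D_kW|^2\leq\frac{g_s(W,W)}t\leq\frac{g_0(W,W)}t+\sum_k\Big(\frac{\tanh(t\theta_k/2)}{t\theta_k/2}\,d\mu_kW,d\mu_kW\Big).$$
So for $t\geq1$ the metrics $t^{-1}g_s$ are bounded by a fixed multiple of $g_0$, and they converge pointwise to $\sum|D_k|^2$.

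The map $\fk_k\to\Delta_k$ is invariant and $1$-Lipschitz, and $d\mu_kW-D_kW$ is tangent to the coadjoint orbit. Hence along a path with velocity $W$ the speed of $F_k$ is at most $|D_kW|$. This gives $d_t(m,m')\geq|F(m)-F(m')|$. Equality of speeds holds while $F_k$ stays in one open face of $\Delta_k$, as it does over the relative interior of the polytope. Two points over the relative interior are joined by a lift of a straight segment followed by a path in a fiber. By dominated convergence, the length of this path tends to $|F(m)-F(m')|$. So the $d_t$ converge on a dense set. They are uniformly Lipschitz for $g_0$, so they converge uniformly.
\end{proof}

\section{Bohr-Sommerfeld fibers and the limits of holomorphic sections}\label{s:sections}

For a dominant integral weight $\nu_k$ of $K_k$, let $V_{\nu_k}$ be the irreducible unitary representation with highest weight $\nu_k$. For $\xi\in\cO_k$, let $\ell_\xi\subseteq V_{\nu_k}$ be the corresponding translate of the highest weight line, and let $P(\xi)$ be the orthogonal projection onto it. The union of these lines is invariant under $K_k^\CC$, and $(\hat Xe,e)=\langle\xi,X\rangle$ for unit vectors $e\in\ell_\xi$. The lines form a prequantum bundle $L_k\to\cO_k$, and by the Borel-Weil theorem $v\mapsto P(\cdot)v$ identifies $V_{\nu_k}$ with $H^0(\cO_k,L_k)$. Put $L_{n+1}=L$.

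A $K_k$-equivariant map $\iota_k\colon V_{\nu_k}\to H^0(\cO_{k+1},L_{k+1})$ determines a $K_k$-invariant section $b_k$ of a line bundle on $\cO_{k+1}\times\cO_k$:
$$b_k(x,\xi)\in\Hom(\ell_\xi,(L_{k+1})_x),\qquad b_k(x,\xi)e=(\iota_ke)(x).$$
Let $\Gamma_k=\{(x,\xi):\pi_k(x)=\xi\}$. By \eqref{mf} it is empty or a single $K_k$-orbit. The next lemma is a form of the maximum principle in \cite{gs82}.

\begin{Lemma}\label{lem:max}
If $\iota_k\neq0$, then $\Gamma_k$ is nonempty, and $b_k\neq0$ and $\nabla b_k=0$ at each of its points. Moreover $\iota_k$ is unique up to scale.
\end{Lemma}

\begin{proof}
The lines $\ell_\xi$ span $V_{\nu_k}$, so $b_k\not\equiv0$. Let $(x,\xi)$ be a maximum of $|b_k|$, let $e\in\ell_\xi$ be a unit vector, and put $\tau=\iota_ke$. The section $\tau$ is holomorphic and $|\tau|$ is maximal at $x$, so $\nabla\tau(x)=0$. By \eqref{kostant}, $(\hat X\tau)(x)=\langle\pi_k(x),X\rangle\tau(x)$ for $X\in\fk_k$. The function
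$$r\mapsto\log|(e^{r\hat X}\tau)(x)|-\log|e^{r\hat X}e|$$
is maximal at $r=0$, and its derivative there is $\langle\pi_k(x)-\xi,X\rangle$. So $(x,\xi)\in\Gamma_k$.

We have seen that $\nabla b_k$ vanishes at $(x,\xi)$ in the directions of $\cO_{k+1}$. Since $b_k$ is invariant and the moment map $\pi_k(x)-\xi$ is zero, \eqref{kostant} shows that it also vanishes along the diagonal $K_k$-orbit. These directions span, because $\cO_k$ is homogeneous. By invariance, $b_k\neq0$ and $\nabla b_k=0$ on all of $\Gamma_k$. Finally, evaluation of $b_k$ at a point of $\Gamma_k$ is an injective linear map from the space of all $\iota_k$ to a line.
\end{proof}

Let $\Lambda$ be the set of integral $\nu$ for which nonzero maps $\iota_1,\dots,\iota_n$ exist. For $\nu\in\Lambda$, choose such maps and a nonzero vector $e_1$ in the line $V_{\nu_1}$, and put
$$\sigma^\nu=\iota_n\cdots\iota_1e_1\in H^0(J).$$
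By Lemma \ref{lem:max} all the branchings are multiplicity free, so the $\sigma^\nu$ form a basis of $H^0(J)$. This is the \emph{Gelfand-Zeitlin basis}. For a coadjoint orbit of $U(n)$, the set $\Lambda$ consists of all the lattice points of the polytope.

For $\nu\in\Lambda$ the lemma also shows that every stage of \eqref{tower} is nonempty, so $\nu\in F(M)$. Define a smooth section of $L$ over $U$ by
\begin{equation}\label{amplitude}
a_\nu(m)=b_n(m,q_n)\,b_{n-1}(q_n,q_{n-1})\cdots b_1(q_2,q_1)\,e_1,\qquad q_k=q_k(m).
\end{equation}
For $m\in N$ the argument of each $b_k$ lies in $\Gamma_k$. Hence $a_\nu$ is nonzero and parallel along $N$. We write $u_\nu=a_\nu/|a_\nu|$ for the resulting unit parallel section of $L|_N$.

A nonempty fiber of $F$ is \emph{Bohr-Sommerfeld} if it carries a nonzero parallel section of $L$. To identify these fibers we use the following special case of Sjamaar's theorem that quantization commutes with singular reduction \cite[\S2]{sjamaar}. Suppose that the zero level of the moment map on a prequantized compact connected K\"ahler manifold is a single orbit, and that the stabilizer of a point of this orbit acts trivially on the fiber of the line bundle. Then there is a nonzero invariant holomorphic section.

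\begin{Proposition}\label{prop:bs}
The fiber $F^{-1}(\nu)$ is Bohr-Sommerfeld if and only if $\nu\in\Lambda$.
\end{Proposition}

\begin{proof}
The section $u_\nu$ proves one direction. For the other we descend the tower \eqref{tower}, starting from $k=n$. Suppose that $u$ is a nonzero parallel section of $L_{k+1}$ on $N_{k+1}$. Choose $x\in N_{k+1}$ and put $\xi=\pi_k(x)$. By \eqref{kostant}, the restriction of $u$ to $K_{k,\xi}\cdot x$ spans a representation of $K_{k,\xi}$ with weight $\xi$. So $\nu_k$ is integral, and the stabilizer of $x$ in $K_k$ acts on $(L_{k+1})_x$ and on $\ell_\xi$ by the same character.

Apply Sjamaar's theorem to the product of $\cO_{k+1}$ and the conjugate of $\cO_k$, where the zero level is $\Gamma_k$. By the Borel-Weil theorem, it gives a nonzero $\iota_k$. By Lemma \ref{lem:max}, $b_k^{-1}u$ is a parallel section of $\pi_k^*L_k$ on $N_{k+1}$. The fibers of $N_{k+1}\to N_k$ are connected, so it descends to a nonzero parallel section of $L_k$ on $N_k$, and the induction continues.
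\end{proof}

It remains to evaluate \eqref{formula} on the basis.

\begin{Lemma}\label{lem:gauss}
Let $\nu\in\Lambda$, and put $\widetilde\sigma_s=e^{-\sum s_k|\nu_k|^2/2}\,\sigma_s^\nu$. If $\varepsilon$ is small enough, there is $c>0$ such that, uniformly,
$$\widetilde\sigma_s=e^{-\Psi_s}a_\nu+O(e^{-c\min s_k})\ \text{ on }U,\qquad\widetilde\sigma_s=O(e^{-c\min s_k})\ \text{ on }M\setminus U.$$
\end{Lemma}

\begin{proof}
Consider $\widetilde E_k=e^{-s_k|\nu_k|^2/2}E_k(m)$ acting on $V_{\nu_k}$. Choose a maximal torus of $K_k$ whose Lie algebra contains $\xi=\mu_k(m)$. On the weight space of weight $\eta$, the operator $\widetilde E_k$ is the scalar
$$\exp\Big(-\frac{s_k}2\big(|\xi-\eta|^2+|\nu_k|^2-|\eta|^2\big)\Big).$$
This is largest when $\langle\xi,\eta\rangle$ is largest, which happens at an extreme weight nearest to $\xi$. So $\|\widetilde E_k\|=e^{-s_k\Psi_k(m)}\leq1$.

If $m\in U_k$, then $q_k(m)$ commutes with $\xi$, and we may choose the Lie algebra of the torus to contain it as well. It is then an extreme weight, with weight space $\ell_{q_k}$. Every other weight $\eta$ has $|\eta|\leq|\nu_k|$, and for small $\varepsilon$ its distance from $\xi$ is bounded below. Thus
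$$\widetilde E_k=e^{-s_k\Psi_k}P(q_k)+O(e^{-cs_k})\quad\text{on }U_k.$$
Since $\iota_n\cdots\iota_k$ is $K_k$-equivariant, \eqref{formula} can be written as
$$\widetilde\sigma_s(m)=\big(\iota_n\widetilde E_n\,\iota_{n-1}\widetilde E_{n-1}\cdots\iota_1\widetilde E_1e_1\big)(m).$$
On $U$, replacing each $\widetilde E_k$ by $e^{-s_k\Psi_k}P(q_k)$ gives $e^{-\Psi_s}$ times \eqref{amplitude}. Outside $U$, some $\widetilde E_k$ has norm at most $e^{-\varepsilon s_k}$.
\end{proof}

We can now state the main result.

\begin{Theorem}\label{th:main}
Let $M$ be a prequantized compact connected K\"ahler $K$-manifold satisfying \eqref{mf}, for example an integral coadjoint orbit of a unitary or special orthogonal group. Let $s(t)=(t,t^2,\dots,t^n)$. Then $J_{s(t)}$, $t\geq0$, is a smooth path of complex structures compatible with $\omega$ that starts at $J$, and the sections $\sigma^\nu_{s(t)}$, $\nu\in\Lambda$, form a basis of $H^0(J_{s(t)})$. This basis is indexed by the Bohr-Sommerfeld fibers of $F$. For every $\nu\in\Lambda$ and every continuous section $\varphi$ of $L^*$,
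$$\lim_{t\to\infty}\int_M\frac{\varphi\big(\sigma_{s(t)}^\nu\big)}{\|\sigma^\nu_{s(t)}\|_{L^1}}\,\vol=\int_{F^{-1}(\nu)}\varphi(u_\nu)\,d\vartheta_\nu.$$
\end{Theorem}

\begin{proof}
The first assertions were proved in Propositions \ref{prop:onestep} and \ref{prop:bs}. Let $I(t)=\int e^{-\Psi_{s(t)}}\vol$. By \eqref{lower}, $I(t)$ is bounded below by a power of $t$, while the errors in Lemma \ref{lem:gauss} are $O(e^{-ct})$. So by Proposition \ref{prop:gibbs},
$$\frac1{I(t)}\int_M\varphi(\widetilde\sigma_{s(t)})\,\vol\to\int_N\varphi(a_\nu)\,d\vartheta_\nu,\qquad\frac{\|\widetilde\sigma_{s(t)}\|_{L^1}}{I(t)}\to\int_N|a_\nu|\,d\vartheta_\nu.$$
The function $|a_\nu|$ is a positive constant on $N$. Dividing the first limit by the second gives the result.
\end{proof}

The sections also converge along the diagonal path of Theorem \ref{th:collapse}, but there the limit can fail to be uniform along the null leaves.

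\begin{Proposition}\label{prop:diagonal}
Let $M$ be a coadjoint orbit and $\nu\in\Lambda$. The limit formula of Theorem \ref{th:main} holds for $s(t)=(t,\dots,t)$, with $\vartheta_\nu$ replaced by $\rho\,\vartheta_\nu$ for a positive Lipschitz function $\rho$ on $N$. If the null leaves of all the $K_k$ through points of $N$ are trivial, then $\rho=1$.
\end{Proposition}

\begin{proof}
Only Proposition \ref{prop:gibbs} needs to be replaced. The function $\Psi=\sum\Psi_k$ is real analytic on $U$. So for $\varphi\in C_c^\infty(U)$, the Laplace integral $I_\varphi(t)=\int\varphi e^{-t\Psi}\vol$ has an asymptotic expansion in the functions $t^{-\alpha}(\log t)^j$ \cite[\S7]{agv}. Let $\varphi_0\geq0$ equal $1$ near $N$. By \eqref{lower}, $I_{\varphi_0}(t)\sim c\,t^{-\alpha}(\log t)^j$ for some $c>0$, $\alpha$ and $j$. Every $I_\varphi$ is $O(I_{\varphi_0})$, so $I_\varphi/I_{\varphi_0}$ converges. The normalized measures therefore converge to a probability measure $\gamma$ on $N$.

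Let $\Phi_r$ be the flow of $v_Y$. By Lemma \ref{lem:flows}, it preserves $\vol$, and $|v_Y\Psi|\leq C\Psi$. So for $\varphi\geq0$ and small $r$ we have $I_{\varphi\circ\Phi_r}(t)\geq I_\varphi(e^{C|r|}t)$. In the limit,
$$\int\varphi\circ\Phi_r\,d\gamma\geq e^{-\alpha C|r|}\int\varphi\,d\gamma.$$
Differentiating from both sides at $r=0$ gives $|\int v_Y\varphi\,d\gamma|\leq\alpha C\int\varphi\,d\gamma$. Writing $\gamma=\rho\,\vartheta_\nu$, we conclude that $|d\rho|\leq C'\rho$ as measures. Mollification in charts preserves this inequality, so $\rho$ is a positive function with Lipschitz logarithm.

If $Y(\xi)$ is central in $\fk_{k,\xi}$ for all $\xi$, then \eqref{commutator} vanishes, and we can take $C=0$. When the null leaves are trivial these fields span $TN$, so $\rho=1$.
\end{proof}

\begin{Remark}
The separation of scales in Theorem \ref{th:main} cannot simply be dropped. Let $M$ be the orbit of Hermitian $3\times3$ matrices with eigenvalues $1,0,-1$, with the trace inner product, and let $\nu_1=0$, $\nu_2=(0,0)$. The fiber is the Lagrangian sphere of matrices $\left(\begin{smallmatrix}0&v\\v^*&0\end{smallmatrix}\right)$, $v\in S^3\subset\CC^2$, and it is a single null leaf of $U(2)$. The map $\mu_2$ identifies the normal space at $v$ with the space of Hermitian $2\times2$ matrices $\zeta$ such that $w^*\zeta w=0$, where $w\perp v$. In these coordinates $\Psi=\frac12(|\zeta|^2+\zeta_{11}^2)$. A Gaussian integral shows that on the diagonal path $\rho$ is proportional to $(2-|v_2|^4)^{-1/2}$. On the path $(t,t^2,t^3)$ the limit is the round measure.
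\end{Remark}

\begin{Remark}
For a compact group $K$ that has no multiplicity free chain ending in a torus, the proof still gives a partial result. Allow $K_1$ to be nonabelian; for example, take $n=1$ and any multiplicity free $K$-manifold. Give $N_1=\cO_1$ its invariant probability measure, and add the vector fields $X_M$, $X\in\fk_1$, to those of Lemma \ref{lem:flows}. In \eqref{amplitude}, replace $e_1$ by $P(q_1)v$ with $0\neq v\in V_{\nu_1}$. The normalized sections then converge to $a_\nu\vartheta_\nu/\int|a_\nu|\,d\vartheta_\nu$. The limit polarization is no longer real in this case. We do not know whether Theorem \ref{th:main} has an analogue for the boundary fibers of the general toric degenerations considered in \cite{hhk}.
\end{Remark}

\end{document}
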